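\documentclass[11pt]{article}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\ve}{\varepsilon}

\title{A Coupling Proof of Uniqueness for the\\ Continuous Hardcore Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The continuous hardcore model gives each node of a graph a spin $x_u\in[0,1]$ of weight $\lambda^{x_u}$, subject to $x_u+x_v\le1$ on every edge. Gamarnik and Ramanan proved that on a regular tree, for every degree and every $\lambda>0$, the distribution function and the density of the root spin converge uniformly over all boundary conditions. Their proof goes through a Hamiltonian system of differential equations. We give a short proof by coupling. Resampling one spin in two configurations with the same uniform variable shrinks the $p$th moment of the discrepancy by a factor $O(1/p)$, and for large $p$ this outweighs the number of neighbors. The argument also gives an exponential rate of convergence, and it rules out a phase transition on every graph of bounded degree.
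\end{abstract}

\noindent{\bf Key Words.} Hardcore model, Gibbs measures, correlation decay, coupling, Dobrushin's method.\\
{\bf Mathematics Subject Classification.} 60K35, 82B20.

\section{Introduction}

\subsection{Background and Motivation}

The discrete hardcore model weights each independent set $I$ of a graph by $\lambda^{|I|}$. On the tree of degree $\Delta+1\ge3$ it has several Gibbs measures exactly when $\lambda>\Delta^\Delta/(\Delta-1)^{\Delta+1}$ \cite{Kelly}. At the same threshold, approximating the partition function turns from tractable to hard \cite{Weitz,Sly}.

Gamarnik and Ramanan \cite{GR} introduced a version with spins in $[0,1]$. At $\lambda=1$ its partition function is the volume of a convex polytope. Such volumes can be approximated in randomized polynomial time \cite{DFK}, so one expects no phase transition, and the main theorem of \cite{GR} confirms this on regular trees for all $\lambda>0$. The proof uses monotonicity in the boundary condition to obtain separate limits along odd and even depths. It then derives a nonlinear second-order differential equation for these limits and transforms it into an autonomous system. A conserved Hamiltonian finally forces the two limits to agree.

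We know of no other proof of that theorem. Gamarnik and Smedira \cite{GS} point out that the method does not adapt to varying degrees, and they report numerical evidence that the usual contraction estimate for the recursion of marginals fails even on regular trees. Their deterministic algorithm for the volume, like the faster one of Bencs and Regts \cite{BR}, applies to a truncated polytope in which spins can exceed $1/2$ only slightly.

\subsection{Discussion of Results}

We prove the theorem of \cite{GR}, with an exponential rate, by a contraction that acts on the spins themselves. The idea is clearest at $\lambda=1$. Given all other spins, the spin at $v$ is distributed as $U(1-\max_{w\sim v}X_w)$, with $U$ uniform on $[0,1]$. If we resample it in two configurations $\bX,\bY$ using the same $U$, the new values satisfy
\[
\E|X_v'-Y_v'|^p\le \E[U^p]\;\E\max_{w\sim v}|X_w-Y_w|^p
\le\frac1{p+1}\sum_{w\sim v}\E|X_w-Y_w|^p .
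\]
This is a contraction as soon as $p+1$ exceeds the degree, and we are free to choose $p$. A general activity costs only a factor $\max(1,\lambda)$. We need no monotonicity in the boundary condition, no distinction between odd and even depths, and no analysis of a differential equation.

The ingredients have earlier sources. Improving a coupling one site at a time is the method of Dobrushin \cite{Dob} and Vasershtein \cite{Vas}; see Marton \cite{Marton} for a version with a quadratic transport distance. For $\lambda=1$ and a bipartite graph, reflecting the spins on one side gives the uniform measure on the order polytope of a poset of height two. In that setting Caracciolo, Rinaldi and Sportiello \cite{CRS} used coupled single-site updates for exact sampling, and Huber \cite{Huber} proved a near-linear running time for bounded degrees. These two papers are the closest to ours in technique. As we recall it (we have not rechecked the text), Huber's analysis also tracks powers of the coordinate gaps, so we claim no originality for that device. Our contribution is the observation that it works at every activity and yields the whole theorem of \cite{GR}. From \cite{GR} we retain only the elementary tree recursion and a lower bound on its normalizing constant, and we derive both below.

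\subsection{Outline of Paper and Common Notation}

Section~\ref{sec:model} defines the model, Section~\ref{sec:results} states the results, and Section~\ref{sec:proof} proves them. We write $w\sim v$ for adjacent nodes, set $\max\emptyset=0$, and let $\|\cdot\|$ be the supremum norm on $[0,1]$. Derivatives of functions on $[0,1]$ are one-sided at the endpoints. For $\lambda>0$ put
\[
\Lambda=\max(1,\lambda),\qquad m(a)=\int_0^a\lambda^t\,dt .
\]
For $0<a\le1$, let $\pi_a$ be the probability measure on $[0,a]$ with density $\lambda^t/m(a)$. Let $\pi_0$ be the point mass at $0$.

\section{The Continuous Hardcore Model}\label{sec:model}

On a finite graph $\G=(V,E)$, the model with activity $\lambda$ has density proportional to $\prod_v\lambda^{x_v}$ on the polytope
\[
\{\bx\in[0,1]^V:\ x_u+x_v\le1\text{ whenever }u\sim v\}.
\]
Fix an integer $\Delta\ge1$. For $n\ge1$, let $\T_n$ be the tree of depth $n$ with root $o$ in which each node of depth less than $n$ has $\Delta$ children. These nodes are called internal. The nodes of depth $n$ form the boundary $\partial\T_n$.

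\begin{defn}\label{def:model}
Given $\bx\in[0,1]^{\partial\T_n}$, put $a_v=1-\max\{x_w:w\in\partial\T_n,\ w\sim v\}$ for each internal node $v$. The measure $\P_n^{\bx}$ is obtained by fixing the boundary spins at $\bx$, drawing the internal spins $X_v$ independently from $\pi_{a_v}$, and conditioning on $X_u+X_v\le1$ for all adjacent internal nodes $u,v$. The distribution function of $X_o$ under $\P_n^{\bx}$ is denoted by $F_n(\cdot|\bx)$.
\end{defn}

The conditioning event has positive probability, since it occurs when all internal spins are at most $1/2$. The measure $\P_n^{\bx}$ is the model on $\T_n$ conditioned on the boundary values $\bx$. As in \cite{GR}, a boundary spin equal to $1$ pins its parent at $0$.

Two properties can be read off from the definition. First, for every internal node $v$,
\begin{equation}\label{eq:local}
\mathrm{Law}\bigl(X_v\mid X_w,\ w\ne v\bigr)=\pi_{A_v(\bX)},
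\qquad\text{where } A_v(\bX)=1-\max_{w\sim v}X_w .
\end{equation}
Indeed, the internal neighbors of $v$ impose a constraint $X_v\le b$, with $b>0$ almost surely, and $\pi_{a_v}$ conditioned on $[0,b]$ is $\pi_{\min(a_v,b)}$.

Second, let $n\ge2$, and let $\bx^1,\dots,\bx^\Delta$ be the parts of $\bx$ below the children of the root. Then $\P_n^{\bx}$ is the product $\pi_1\otimes\P_{n-1}^{\bx^1}\otimes\dots\otimes\P_{n-1}^{\bx^\Delta}$ conditioned on the $\Delta$ constraints at the root. Hence $X_o$ has the density
\begin{equation}\label{eq:rec}
\dot F_n(z|\bx)=
\frac{\lambda^z\prod_{i=1}^\Delta F_{n-1}(1-z|\bx^i)}
{\int_0^1\lambda^t\prod_{i=1}^\Delta F_{n-1}(1-t|\bx^i)\,dt},
\qquad z\in[0,1].
\end{equation}

\section{Main Results}\label{sec:results}

The following is Theorem~3.1 of \cite{GR}, with an exponential rate added.

\begin{theorem}\label{thm:main}
Let $\Delta\ge1$ and $\lambda>0$. There is a non-decreasing function $F=F_{\Delta,\lambda}$ on $[0,\infty)$, vanishing at $0$ and continuously differentiable on $(0,\infty)$, such that as $n\to\infty$,
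\begin{align}
\sup_{\bx}\|F_n(\cdot|\bx)-F\|&=O(\rho^n),\label{eq:cdf}\\
\sup_{\bx}\|\dot F_n(\cdot|\bx)-\dot F\|&=O(\rho^n).\label{eq:density}
\end{align}
Here $\bx$ ranges over $[0,1]^{\partial\T_n}$. The rate $\rho\in(0,1)$ and the implied constants depend only on $\Delta$ and $\lambda$.
\end{theorem}

We also record two by-products. On an infinite graph, a Gibbs measure of the model satisfies \eqref{eq:local} at every node by definition. So the first by-product excludes a phase transition whenever the degrees are bounded.

\begin{cor}\label{cor:graphs}
Let $\G=(V,E)$ be a countable graph of bounded degree and let $\lambda>0$. At most one probability measure on $[0,1]^V$ satisfies \eqref{eq:local} at every node.
\end{cor}

The second is the other uniqueness theorem of \cite{GR}, Theorem~3.4 there. For $0<\ve<1/2$, let $\mu$ be the uniform distribution on $[0,\ve]\cup[1-\ve,1]$, and let $\phi$ be its distribution function. Define $F_n^{(\ve)}(\cdot|\bx)$ as in Definition~\ref{def:model}, with $\pi_a$ replaced for $a>0$ by $\mu$ conditioned on $[0,a]$.

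\begin{cor}\label{cor:eps}
For all $\Delta\ge1$ and $0<\ve<1/2$, we have $\sup_{\bx}\|F_n^{(\ve)}(\cdot|\bx)-F_{\Delta,1}\circ\phi\|\to0$ as $n\to\infty$.
\end{cor}

\section{Analysis of the Model}\label{sec:proof}

\subsection{A Contraction at One Node}

Let $U$ be uniform on $[0,1]$, and put $Q(u,a)=m^{-1}(u\,m(a))$ for $u,a\in[0,1]$. This is the quantile function of $\pi_a$, so $Q(U,a)$ has law $\pi_a$.

\begin{lemma}\label{lem:one}
For all $a,b\in[0,1]$ and $p\ge1$,
\[
\E|Q(U,a)-Q(U,b)|^p\le\frac{\Lambda}{p+1}\,|a-b|^p .
\]
\end{lemma}

\begin{proof}
Write $q=Q(u,a)\in[0,1]$. Since $\lambda^t=1+m(t)\ln\lambda$, we have $\lambda^q=1-u+u\lambda^a$. Differentiating $m(q)=u\,m(a)$ in $a$ therefore gives
\[
0\le\frac{\partial q}{\partial a}=\frac{u\lambda^a}{\lambda^q}
=1-\frac{1-u}{\lambda^q}\le1-\frac{1-u}{\Lambda}.
\]
The lemma follows from the mean value theorem, because
\[
\int_0^1\Bigl(1-\frac{1-u}{\Lambda}\Bigr)^pdu
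\le\int_0^\Lambda\Bigl(1-\frac s\Lambda\Bigr)^pds=\frac{\Lambda}{p+1}.\qedhere
\]
\end{proof}

\subsection{A Coupling Result}

\begin{prop}\label{prop:couple}
Let $\G=(V,E)$ be a countable graph with degrees at most $D$, where $D\ge1$, and let $p=2D\Lambda$. Suppose that two random configurations $\bX,\bY\in[0,1]^V$ satisfy \eqref{eq:local} at each node of a finite set $S$. Let $S_k$ be the set of nodes at distance at least $k$ from $V\setminus S$. Then for each integer $k\ge0$ there is a coupling of $\bX$ and $\bY$ with
\[
\E|X_v-Y_v|^p\le2^{-k}\qquad\text{for all }v\in S_k .
\]
\end{prop}

\begin{proof}
For $k=0$ any coupling will do. Let $k\ge1$, and start from a coupling that works for $k-1$. Visit the nodes of the finite set $S_k\subset S$ once each, in any order. At $v$, draw a fresh uniform variable $U$ and replace $X_v$ and $Y_v$ by
\[
X_v'=Q(U,A_v(\bX)),\qquad Y_v'=Q(U,A_v(\bY)).
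\]
By \eqref{eq:local}, this changes neither the law of $\bX$ nor the law of $\bY$. Since $|A_v(\bX)-A_v(\bY)|\le\max_{w\sim v}|X_w-Y_w|$, Lemma~\ref{lem:one} gives
\[
\E|X_v'-Y_v'|^p\le\frac{\Lambda}{p+1}\sum_{w\sim v}\E|X_w-Y_w|^p
\le\frac12\max_{w\sim v}\E|X_w-Y_w|^p .
\]
All neighbors of $v$ lie in $S_{k-1}$. So each visit achieves the bound $2^{-k}$ at $v$ and preserves the bound $2^{-(k-1)}$ on $S_{k-1}$. After the last visit we have the required coupling.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Put $D=\Delta+1$, $p=2D\Lambda$ and $\rho=2^{-1/(p+1)}$.

\medskip\noindent
{\em Step 1: The densities are bounded.}
By \eqref{eq:local}, the law of the root spin is a mixture of the measures $\pi_a$. Hence $F_n(1/2|\bx)\ge m(1/2)/m(1)$ for all $n\ge1$ and all $\bx$. Integrating only over $t\le1/2$, we see that the denominator in \eqref{eq:rec} is at least
\[
c=m(1/2)^{\Delta+1}/m(1)^\Delta>0 .
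\]
Thus $\dot F_n(\cdot|\bx)\le\Lambda/c$ for $n\ge2$.

\medskip\noindent
{\em Step 2: The distribution functions converge.}
Let $\ell\ge n\ge2$, and let $\bx$ and $\by$ be any boundary conditions on $\T_n$ and $\T_\ell$. Let $\bX$ have law $\P_n^{\bx}$, and let $\bY$ be the restriction to $\T_n$ of a sample from $\P_\ell^{\by}$. Both satisfy \eqref{eq:local} at the internal nodes of $\T_n$, since these nodes have the same neighbors in the two trees. Proposition~\ref{prop:couple} with $k=n$ and Markov's inequality give a coupling with
\[
\P\bigl(|X_o-Y_o|>\rho^n\bigr)\le2^{-n}\rho^{-np}=\rho^n .
\]
If exactly one of the events $\{X_o\le z\}$ and $\{Y_o\le z\}$ occurs, then $|X_o-Y_o|>\rho^n$ or $|X_o-z|\le\rho^n$. By Step~1, it follows that
\[
\|F_n(\cdot|\bx)-F_\ell(\cdot|\by)\|\le(1+2\Lambda/c)\,\rho^n .
\]
In particular, the functions $F_\ell(\cdot|\mathbf 0)$ form a Cauchy sequence. Their uniform limit $F$ is continuous and non-decreasing on $[0,1]$, with $F(0)=0$ and $F(1)=1$. Taking $\by=\mathbf 0$ and $\ell\to\infty$ in the last display proves \eqref{eq:cdf}.

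\medskip\noindent
{\em Step 3: The densities converge.}
By \eqref{eq:cdf}, the numerator in \eqref{eq:rec} equals $\lambda^zF(1-z)^\Delta+O(\rho^n)$, uniformly in $z$ and $\bx$. The denominator is the integral of the numerator and is at least $c$. Therefore
\[
\sup_{\bx}\|\dot F_n(\cdot|\bx)-f\|=O(\rho^n),
\qquad\text{where }
f(z)=\frac{\lambda^zF(1-z)^\Delta}{\int_0^1\lambda^tF(1-t)^\Delta\,dt}.
\]
Integrating and letting $n\to\infty$ gives $F(z)=\int_0^zf(t)\,dt$. As $f$ is continuous, $\dot F=f$ on $[0,1]$, which proves \eqref{eq:density}. Finally, $f(1)=0$ because $F(0)=0$. So setting $F=1$ on $[1,\infty)$ makes $F$ continuously differentiable on $(0,\infty)$. \qed

\subsection{Proofs of the Corollaries}

\begin{proof}[Proof of Corollary~\ref{cor:graphs}]
Let $\bX$ and $\bY$ be samples from two such measures, and let $W\subset V$ be finite. Apply Proposition~\ref{prop:couple} with $S$ the set of nodes within distance $k$ of $W$. This gives a coupling with $\E|X_v-Y_v|^p\le2^{-k}$ for all $v\in W$. Since $k$ is arbitrary, every Lipschitz function of the spins in $W$ has the same mean under the two measures. Their finite-dimensional marginals therefore agree.
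\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:eps}]
The function $\phi$ is continuous and satisfies $\phi(1-z)=1-\phi(z)$. If $\xi$ has law $\mu$, then $\phi(\xi)$ is uniform on $[0,1]$, and for each $a$ the events $\{\xi\le a\}$ and $\{\phi(\xi)\le\phi(a)\}$ agree almost surely. Apply $\phi$ to every spin. Up to null sets, the constraint $X_v\le a_v$ becomes $\phi(X_v)\le\phi(a_v)$, and $X_u+X_v\le1$ becomes $\phi(X_u)+\phi(X_v)\le1$. The transformed spins thus have law $\P_n^{\phi(\bx)}$ with $\lambda=1$. So $F_n^{(\ve)}(z|\bx)=F_n(\phi(z)|\phi(\bx))$ for $n\ge2$, and \eqref{eq:cdf} applies.
\end{proof}

\end{document}
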